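\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}

\title[$K3$ orbifolds, automorphisms of prime order and analytic torsion]
{$K3$ orbifolds with an automorphism of prime order, equivariant analytic torsion, and Borcherds products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Yoshikawa expressed the holomorphic torsion invariant of smooth $K3$ surfaces with anti-symplectic involution by a Borcherds lift and a Siegel modular form. We extend their theorem from the $75$ types of involutions to all $117$ types of non-symplectic automorphisms of prime order, and from smooth surfaces to surfaces with arbitrary rational double points. All the modular forms are given explicitly.
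\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Yoshikawa \cite{Y04} attached a holomorphic torsion invariant to $K3$ surfaces with anti-symplectic involution, and Ma and Yoshikawa \cite[Th.~0.1]{MY} computed it for each of the $75$ deformation types. In this paper we remove two hypotheses from their theorem: the automorphism may have any prime order, and the surface may have any rational double points.

By a \emph{$K3$ orbifold} we mean a surface $X$ with at most rational double points whose minimal resolution $\widetilde X$ is a $K3$ surface. Let $p$ be a prime and $\zeta=e^{2\pi i/p}$. We consider pairs $(X,\sigma)$, where $\sigma$ is an automorphism of order $p$ multiplying the holomorphic $2$-form $\xi$ by $\zeta$. The \emph{type} of the pair is the conjugacy class of the action of $\sigma$ on $H^2(\widetilde X,\Z)$. Let $\Lambda$ be the orthogonal complement of the invariant lattice, let $(p-1)m$ be its rank, and let $g$ be the total genus of the fixed curves in $\widetilde X$. For odd $p$ there are $42$ types, distinguished by $(p,m,g)$ \cite{AST}. Their periods lie in a complex ball $\B$ of dimension $m-1$ inside the type IV domain of $\Lambda$.

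Let $C$ be the normalization of the one-dimensional part of $X^\sigma$, viewed as an orbifold curve. Take an invariant Ricci-flat orbifold K\"ahler form $\gamma$ with $\Vol(X,\gamma)=1$, and set
\[
\tau(X,\sigma)=\{\Vol(C,\gamma)\,\tau(C,\gamma)\}^{p(p-1)/2}\,\prod_{k=1}^{p-1}\tau_{\Z_p}(X,\gamma)(\sigma^k).
\]
Volumes and (equivariant) analytic torsions are normalized as in \cite[Sect.~5]{MY}. In particular, $\Vol(C,\gamma)$ and $\tau(C,\gamma)$ are products over the components of $C$. For $p=2$ and smooth $X$, this is Yoshikawa's invariant $\tau_M$.

Two kinds of modular forms enter our formula. Write $q=e^{2\pi iz}$, $\eta_n=\eta(nz)$ and $\Delta=\eta_1^{24}$, and let $E_2,E_4$ be the normalized Eisenstein series. Put
\[
E=\tfrac14\{5E_2(5z)-E_2(z)\},\qquad f=\eta_1^2\eta_{11}^2,\qquad
\vartheta_p=\sum_{a,b\in\Z}q^{a^2+ab+\frac{p+1}4b^2}\quad(p=7,11),
\]
\[
h_3=\eta_1^{-6}\eta_3^{-6},\qquad h_5=E\,\eta_1^{-14}\eta_5^{-2},\qquad h_7=\vartheta_7^2\,\eta_1^{-17}\eta_7^{-1},
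\]
\[
h_{11}=\frac1{61\Delta}\Bigl\{\frac{11^4E_4(11z)-E_4(z)}{240}-121f\vartheta_{11}^2-847f^2\Bigr\}.
\]
Let $m_p=8,4,3,2$ for $p=3,5,7,11$, and let $\theta_A$ be the theta series of the positive-definite root lattice $A_{p-1}$. For $m\le m_p$, we define a modular form for the Weil representation $\rho_\Lambda$ by
\[
F_\Lambda=\sum_{\alpha\in\Gamma_0(p)\backslash{\rm SL}_2(\Z)}\phi_\Lambda|_\alpha\;\rho_\Lambda(\alpha^{-1})\,{\bf e}_0,
\qquad \phi_\Lambda=h_p\,\theta_A^{\,m_p-m}.
\]
The Petersson norm of the Borcherds lift of a form $F$ is denoted by $\|\Psi_\Lambda(\cdot,F)\|$. It is extended multiplicatively to rational multiples of $F$, and is taken to be $1$ when $m=1$.

Next, let $\nu$ be the number of even theta constants that are nonzero on the fixed curve of a general smooth pair of the given type. Let $\Xi_{g,\nu}$ be the $\nu$-th elementary symmetric polynomial in the eighth powers of the even theta constants of degree $g$. This is a Siegel modular form of weight $4\nu$. If $g=0$, we put $\nu=1$ and $\Xi_{0,1}=1$. For $p=2$, it is the form $\chi_g^8$ or $\Upsilon_g$ of \cite{MY}, whose convention for free involutions we keep ($g=1$, $\nu=2$, $\|\Xi_{g,\nu}\|=1$).

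Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(X,\sigma)$ be a $K3$ orbifold with a non-symplectic automorphism of prime order $p$. Let $\varpi$ and $\varOmega$ be the periods of $\widetilde X$ and of its fixed curve. Then
\[
\tau(X,\sigma)^{-2\nu}=c\,\|\Psi_\Lambda(\varpi,G_\Lambda)\|\cdot\|\Xi_{g,\nu}(\varOmega)\|^{p(p-1)/2},
\]
where $c>0$ depends only on the type and on the germs of $(X,\sigma)$ at its fixed singular points. The elliptic modular form $G_\Lambda$ is as follows.
\begin{itemize}
\item[(1)] If $p=2$, it is the form $2^{g-1}F_\Lambda+f_\Lambda$ of \cite[Th.~0.1]{MY}.
\item[(2)] If $3\le p\le11$ and $m\le m_p$, then
$\displaystyle G_\Lambda=\frac{(p+1)\,\nu}{3(p^g+1)}\,F_\Lambda$ and $\displaystyle\nu=\binom{2g+1}{g}$.
\item[(3)] If $(p,m,g)=(3,10,5)$, then $G_\Lambda=-14E_4/\Delta$. If $(p,m,g)=(3,10,4)$, then $G_\Lambda=-\frac{32}3\Theta/\Delta$, where $\Theta$ is the vector-valued theta series of $E_6\oplus A_2$.
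\item[(4)] For the remaining six types, $G_\Lambda=0$.
\end{itemize}
\end{theorem}

Where the two factors have a pole and a zero, their product is defined by continuity. Case (2) covers $34$ types. Its coefficient becomes the coefficient $2^{g-1}$ of (1) on substituting $p=2$ and $\nu=2^{g-1}(2^g+1)$.

The smooth case of (1) is the theorem of Ma and Yoshikawa, which we use and do not reprove. As in their theorem, the constant is not evaluated, so the formula says nothing about smooth pairs of a rigid type. Automorphisms acting on $\xi$ with composite order are not treated.

Singular surfaces are handled by our second result.

\begin{theorem}\label{thm:res}
The number $\tau(X,\sigma)$ is independent of $\gamma$. The ratio $\tau(X,\sigma)/\tau(\widetilde X,\sigma)$ depends only on the germs of $(X,\sigma)$ at its fixed singular points.
\end{theorem}

A log Enriques surface of index $p$ is a rational surface with quotient singularities whose canonical class has order $p$. Its canonical cover is an abelian surface or a $K3$ orbifold.

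\begin{corollary}\label{cor:log}
Let $Y$ be a log Enriques surface of prime index $p$ whose canonical cover is a $K3$ orbifold, and let $\gamma$ be a Ricci-flat orbifold K\"ahler form on $Y$ of volume $1/p$. Then, in the notation of Theorem~\ref{thm:main} for the cover,
\[
\tau(Y,\gamma)^{-2p}=c\,\|\Psi_\Lambda(\varpi,G_\Lambda)\|,
\]
and $G_\Lambda=\frac{p+1}6F_\Lambda$ if $p\le 11$.
\end{corollary}

Dai and Yoshikawa \cite{DY} proved this for index $2$ when all singularities are of type $\frac14(1,1)$. The idea of comparing an orbifold with its resolution by gluing in a rescaled model metric is theirs. We also recall an announcement by Kawaguchi and Yoshikawa of a torsion invariant for $p=3$. A forthcoming paper of theirs is mentioned in \cite{Y26}, but we have not seen it, and we claim no priority for the invariant or for its automorphy.

Borcherds products on some of our balls are known; see e.g.\ \cite{AF}. The two lifts in (3) were studied by Allcock \cite{Al} and by Casalaina-Martin, Jensen and Laza \cite{CJL}. The induction from $\Gamma_0(p)$ is the construction of \cite{B00,Sc}.

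The proof in the smooth case follows the plan of \cite{MY}, which is to compare weights and divisors.
\begin{itemize}
\item[(a)] The sum over $k$ cancels the dependence of the curvature formula on the rotation angles at isolated fixed points. As a result, $\tau$ has an explicit weight. It has the same singularity along every component of the discriminant.
\item[(b)] The zeros of $\Xi_{g,\nu}$ are bounded from below by degenerating the fixed curve.
\item[(c)] The lift of $F_\Lambda$ has unwanted zeros on the type IV domain. These miss the ball, because a totally positive cyclotomic integer of small trace is a unit.
\item[(d)] The logarithm of the ratio of the two sides is then plurisubharmonic, and we show that it is constant.
\end{itemize}

Sections~\ref{s:lat} and \ref{s:k3} contain preliminaries. Steps (a)--(d) occupy Sections~\ref{s:tau}--\ref{s:smooth}. Theorem~\ref{thm:res} is proved in Section~\ref{s:sing}. Throughout, we write
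\[
\kappa=\frac{p^2-1}{24},\qquad \beta=\frac{p(p-1)}2,\qquad s=4p\kappa=\frac{(p+1)\beta}3,\qquad w=\frac p\kappa-m .
\]
In Sections~\ref{s:lat}--\ref{s:smooth}, pairs are smooth and $p$ is odd unless stated otherwise.

\section{Lattices and complex balls}\label{s:lat}

Fix a type, represented by an isometry $\sigma$ of the $K3$ lattice ${\mathbb L}_{K3}$. Let $M$ be its invariant lattice and $\Lambda=M^\perp$. We use the following facts from \cite[Th.~0.1 and Sect.~2]{AST}.

The lattice $\Lambda$ is a free $\Z[\zeta]$-module of rank $m$ and has signature $(2,(p-1)m-2)$. Its discriminant group is $A_\Lambda\cong(\Z/p)^{m-2g}$, and $\sigma$ acts trivially on it. The fixed locus consists of points and smooth curves, at most one of which has positive genus, and $\chi(X^\sigma)=24-pm$. The values of $m$ that occur are these:
\[
\begin{array}{c|cccccc}
 & g=0&g=1&g=2&g=3&g=4&g=5\\ \hline
p=3&1,\dots,7&2,\dots,7&5,\dots,8&6,\dots,9&9,10&10\\
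p=5&1,\dots,4&3,4&5\\
p=7&1,2,3&2,3\\
p=11&1,2&2\\
p=13,17,19&1
\end{array}
\]

Put $K=\Q(\zeta)$ and
\[
\B=\{[\varpi]\in{\bf P}(\Lambda\otimes\C);\ \sigma\varpi=\zeta\varpi,\ \langle\varpi,\bar\varpi\rangle>0\}.
\]
The centralizer $\Gamma$ of $\sigma$ in $O({\mathbb L}_{K3})$ acts on $\B$ as an arithmetic group. For $p\ge5$ the Hermitian form is definite at some real place, so $\B/\Gamma$ is compact.

For nonzero $v\in\Lambda\otimes\Q$, let $H_v=\B\cap v^\perp$. If $H_v\neq\emptyset$, then $H_v$ is a hyperplane section, $Kv$ is negative-definite, and $H_{v'}=H_v$ exactly when $Kv'=Kv$. A \emph{root} is a vector of square $-2$.

\begin{lemma}\label{lem:root}
Let $d\in\Lambda$ be a root with $H_d\ne\emptyset$. Then $R_d=\Lambda\cap Kd$ is a root lattice of type $A_{p-1}$, and $\sigma|_{R_d}$ lies in its Weyl group. Moreover, $\Lambda^\vee\cap Kd$ equals $R_d^\vee$ if $R_d$ is an orthogonal summand of $\Lambda$, and equals $R_d$ otherwise.
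\end{lemma}

\begin{proof}
The roots of $R_d$ form a system of rank $p-1$. It has fewer than $p$ components, so $\sigma$ preserves each of them. Since $\sigma$ acts irreducibly on $Kd$, the system is irreducible. Neither $D_{p-1}$ nor, for $p=7$, $E_6$ has an isometry of order $p$. So the system is $A_{p-1}$, whose lattice has no proper integral overlattice and has isometry group ${\mathfrak S}_p\times\{\pm1\}$. Finally, $R_d^\vee/R_d$ has prime order, and $R_d^\vee\subset\Lambda^\vee$ means that $\Lambda$ projects into $R_d$.
\end{proof}

The \emph{discriminant} $\D$ is the reduced union of the $H_d$ over the roots $d\in\Lambda$. We write $\D=\D^++\D^-$, where $\D^+$ consists of those $H_d$ for which $R_d$ is an orthogonal summand.

Set $N_p=1,3,5,8$ for $p=3,5,7,11$.

\begin{lemma}\label{lem:short}
Let $0\neq v\in\Lambda^\vee$ satisfy $H_v\neq\emptyset$ and $-v^2/2\le N_p/p$. Then $H_v$ is a component of $\D^+$.
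\end{lemma}

\begin{proof}
There is a totally positive $\lambda\in K^+=K\cap{\bf R}$ with
\[
-\langle xv,yv\rangle=p^{-1}\Tr_{K/\Q}(\lambda x\bar y)\qquad(x,y\in K).
\]
We have $(1-\zeta)\Lambda^\vee\subset\Lambda$, and the inverse different of $K$ is generated by $(1-\zeta)/p$. Hence $\lambda$ is an algebraic integer.

Since $\Tr_{K^+/\Q}\lambda=-pv^2/2\le N_p$, the inequality of arithmetic and geometric means bounds the norm of $\lambda$ by
\[
1,\qquad(3/2)^2,\qquad(5/3)^3,\qquad(8/5)^5
\]
respectively. These numbers are smaller than the least norms $2,4,7,11$ of a prime ideal of $K^+$. So $\lambda$ is a totally positive unit. The four fields $K^+$ have narrow class number one, so $\lambda$ is the square of a unit.

After multiplying $v$ by a unit, we may assume $\lambda=1$. Then $R=(1-\zeta)\Z[\zeta]v\subset\Lambda$ is a root lattice of type $A_{p-1}$, and $R^\vee=\Z[\zeta]v\subset\Lambda^\vee$.
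\end{proof}

\section{$K3$ surfaces with an automorphism of odd prime order}\label{s:k3}

\subsection{The period map}
The periods of marked pairs of the given type fill out $\B^0=\B\setminus\D$. Locally on $\B^0$ there is a projective family of marked pairs whose period map is the identity \cite{DK}, \cite[Sect.~9]{AST}.

Two pairs with the same period are isomorphic. Indeed, up to sign, a unique element of the Weyl group of the Picard lattice matches their K\"ahler cones. Both cones are $\sigma$-stable, so this element commutes with $\sigma$, and the Torelli theorem applies. Thus an isomorphism invariant of pairs is a $\Gamma$-invariant function on $\B^0$.

\subsection{Degeneration along the discriminant}

\begin{lemma}\label{lem:deg}
Let $\varpi_0\in H_d$ lie on no other component of $\D$. There are a $K3$ orbifold $X_0$ with one singular point $x$, an automorphism $\sigma_0$ of order $p$, and a universal equivariant deformation $\X\to S$ over a smooth germ, with the following properties.
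\begin{itemize}
\item[(1)] Near $x$ the family is $x_1x_2+x_3^p=t$, where $t$ is a coordinate on $S$, and $\sigma_0={\rm diag}(\zeta^b,\zeta^{-b},\zeta)$ for some $b\in\Z/p$.
\item[(2)] The germ $(\B,\varpi_0)$ is the covering of $S$ obtained by extracting $t^{1/p}$. The fibre under $\varpi\notin H_d$ is the pair with period $\varpi$.
\item[(3)] The type of $(X_0,\sigma_0)$ is $(p,m-1,g)$ if $H_d\subset\D^+$, and $(p,m-1,g-1)$ if $H_d\subset\D^-$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $R=R_d$, and let $r\in W(R)$ agree with $\sigma$ on $R$. Choose $h\in M$ with $h^2>0$ such that the only roots of ${\mathbb L}_{K3}$ orthogonal to $h$ and $\varpi_0$ are those of $R$. Take a marked $K3$ surface $\widetilde X_0$ with period $\varpi_0$ on which $h$ is nef. A multiple of $h$ contracts an $A_{p-1}$-chain and gives $X_0$.

The Hodge isometry $r^{-1}\sigma$ fixes $M\oplus R$, which contains an ample class. So it is induced by an automorphism $\sigma_0$, which descends to $X_0$. The orthogonal complement of its invariant lattice is $\Lambda\cap R^\perp$. This lattice has discriminant $|A_\Lambda|/p$ if $R$ is a summand, and $p|A_\Lambda|$ otherwise. This proves (3).

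The germ $(X_0,x)$ is $\C^2/\mu_p$. A lift of $\sigma_0$ generates with $\mu_p$ a group of order $p^2$, which can be diagonalized. Hence $\sigma_0$ acts on $x_1x_2+x_3^p=0$ as stated. In the base of the versal deformation
\[
x_1x_2+x_3^p+a_2x_3^{p-2}+\dots+a_{p-1}x_3=t,
\]
the fixed locus is the $t$-axis. By Burns and Wahl \cite{BW}, ${\rm Def}(X_0)$ is smooth over this base. Moreover, ${\rm Def}(\widetilde X_0)\to{\rm Def}(X_0)$ is the $W(R)$-covering obtained by ordering the roots of the polynomial in $x_3$. Taking for $S$ the fixed locus in ${\rm Def}(X_0)$, we get (1).

Identify ${\rm Def}(\widetilde X_0)$ with a germ of the period domain. There $W(R)$ acts by reflections and $\sigma_0$ acts by $r^{-1}\sigma$. So $\B$ maps to $S$, and $H_d$ maps isomorphically onto $\{t=0\}$. By dimension, $\B$ is a component of the inverse image of $S$, and each such component is obtained by extracting $t^{1/p}$. On the fibre under $\varpi\notin H_d$, the automorphism acts through the unique element of $W(R)\sigma$ fixing $\varpi$, which is $\sigma$.
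\end{proof}

If $b\ne0$, then $x$ is an isolated point of the fixed locus of $\X$, and the fixed curves stay smooth. If $b=0$, exactly one fixed curve acquires exactly one node, with local equation $x_1x_2=t$. Comparing genera by (3), we obtain:

\begin{corollary}\label{cor:deg}
Along $\D^-$, the fixed curve of genus $g$ acquires a non-separating node $x_1x_2=t$. In particular, $\D^-=0$ if $g=0$. Along $\D^+$, for $g>0$, this curve extends to a smooth family over $S$, possibly after contracting a rational tail. Its limit is the fixed curve of genus $g$ of a pair of type $(p,m-1,g)$.
\end{corollary}

\section{The invariant $\tau$ and its singularities}\label{s:tau}

\subsection{The curvature formula}
In this subsection $p=2$ is allowed. Let $\gamma$ be any invariant K\"ahler form on a smooth $X$. Take nonzero $\xi\in H^0(K_X)$ and $\omega\in\det H^0(K_C)$. Write $|\xi|^2=\xi\wedge\bar\xi/(\gamma^2/2)$ for the pointwise norm, and $\|\xi\|$, $\|\omega\|$ for the $L^2$-norms. Define
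\begin{equation}\label{eq:U}
\begin{aligned}
Q_X&=\textstyle\sum_{k=1}^{p-1}\log\tau_{\Z_p}(X,\gamma)(\sigma^k)+(p-1)\log\Vol(X,\gamma)+\log\|\xi\|^2,\\
Q_C&=\log\{\Vol(C,\gamma)\tau(C,\gamma)\}+\log\|\omega\|^2,\\
I&=\textstyle\int_C\log|\xi|^2\,c_1(C,\gamma)+\sum_P\log|\xi|^2(P),\\
U&=Q_X+\beta Q_C+\kappa I,
\end{aligned}
\end{equation}
where $P$ runs over the isolated fixed points. Here $Q_X$ is the sum over $k$ of the logarithms of the squared equivariant Quillen norms of the frame of the determinant of $H^*(X,\mathcal O_X)$ given by $1$ and $\xi$. Similarly, $Q_C$ is the logarithm of a squared Quillen norm for $C$.

\begin{proposition}\label{prop:curv}
The number $U$ is independent of $\gamma$. It is pluriharmonic in any projective family of pairs with holomorphically varying $\xi$ and $\omega$. Moreover,
\begin{equation}\label{eq:Utau}
U=\log\tau(X,\sigma)+\frac{sw}4\log\|\xi\|^2+\beta\log\|\omega\|^2 .
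\end{equation}
\end{proposition}

\begin{proof}
Give the fibres of the family smoothly varying invariant K\"ahler forms. The curvature and anomaly formulae \cite{BGS,Bi,Ma00} give
\[
-dd^cQ_X=\sum_{k=1}^{p-1}\Bigl[\int_{X^\sigma}\Td_{\sigma^k}(TX)\Bigr]^{(1,1)},\qquad
-dd^cQ_C=\frac1{12}\int_Cc_1(TC)^2,
\]
where the tangent bundles are relative and the integrals are along the fibres.

On $C$, let $x$ and $y$ be the first Chern forms of the tangent and normal bundles. We have
\[
\sum_{k=1}^{p-1}\frac1{1-\zeta^ke^{-y}}=\frac p{1-e^{-py}}-\frac1{1-e^{-y}}=\frac{p-1}2+2\kappa y+O(y^3).
\]
So $C$ contributes to $-dd^c(Q_X+\beta Q_C)$ the integral of
\[
\frac{p-1}{24}x^2+\kappa xy+\frac\beta{12}x^2=\kappa\,x(x+y)=\kappa\,c_1(TC)\,c_1(TX).
\]

At an isolated fixed point, $\Td_{\sigma^k}=\prod_{j=1,2}(1-\zeta^{a_jk}e^{-y_j})^{-1}$, where $a_j\not\equiv0$ and $y_1,y_2$ are the Chern roots. The coefficient of $y_1$ is $|1-\zeta^{a_1k}|^{-2}(1-\zeta^{a_2k})^{-1}$. Pairing $k$ with $-k$, we find
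\begin{equation}\label{eq:sum}
\sum_{k=1}^{p-1}\frac1{|1-\zeta^{a_1k}|^2(1-\zeta^{a_2k})}=\frac12\sum_{k=1}^{p-1}\frac1{|1-\zeta^k|^2}=\kappa .
\end{equation}
The same holds for $y_2$, so the point contributes $\kappa\,c_1(TX)$. Since $dd^c\log|\xi|^2=c_1(TX)$, we obtain $dd^cU=0$.

Apply this to the constant family over ${\bf P}^1$ with the forms $(\gamma_0+|t|^2\gamma_1)/(1+|t|^2)$. It follows that $U$ is independent of $\gamma$. If $\gamma$ is Ricci-flat of volume $1$, then $|\xi|^2=\|\xi\|^2$. This gives \eqref{eq:Utau}, because $1+\kappa(24-pm)=sw/4$.
\end{proof}

\subsection{Behavior under degeneration}
We use the following result of Yoshikawa \cite[Ths.~0.1, 0.4 and Sect.~3]{Y26}. The non-equivariant case is in \cite{Y07}.

\begin{theorem}\label{thm:Y}
Let $\X\to S$ be a surjective morphism with connected fibres from a projective manifold to a smooth curve, invariant under an automorphism $\sigma$ of finite order. Give the fibres the metrics induced by an invariant K\"ahler metric on $\X$. Let $t$ be a local coordinate at $0\in S$. Let $\widehat\X\to\X$ be a smooth equivariant modification on which the ideal of $dt$ becomes that of a divisor $\mathcal E$ near the fibre $X_0$, and put $e=c_1(\mathcal O(\mathcal E))$.

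Then the logarithm of the squared equivariant Quillen norm at $\sigma$ of a local frame of the determinant of the cohomology of $K_{\X/S}$ is $\alpha(\sigma)\log|t|^2+O(1)$, where
\[
\alpha(\sigma)=\int_{\mathcal E\cap\widehat\X^\sigma_{\rm hor}}\frac{\Td(e)^{-1}-1}{e}\,\Td_\sigma(T\X)\,{\rm ch}_\sigma(K_\X)
-\int_{\X^\sigma_{\rm vert}\cap X_0}\Td_\sigma(T\X)\,{\rm ch}_\sigma(K_\X).
\]
The subscripts denote the horizontal and vertical parts of the fixed locus.
\end{theorem}

Take $\xi$ and $\omega$ to be local frames given by the relative dualizing sheaves. By Serre duality, $Q_X=-\sum_{k=1}^{p-1}\alpha(\sigma^k)\log|t|^2+O(1)$. For the family of fixed curves, $Q_C=\alpha(1)\log|t|^2+O(1)$.

\begin{proposition}\label{prop:sing}
For the family of Lemma~\ref{lem:deg} and these frames, $U+\kappa\log|t|^2$ extends to a pluriharmonic function on $S$.
\end{proposition}

\begin{proof}
Embed $X_0$ equivariantly in a projective space by a large multiple of $h$. Near $[X_0]$, the fixed locus of the Hilbert scheme is smooth over $S$. Choose algebraic local coordinates on it, the first of which defines the locus of singular fibres. Fixing the other coordinates gives algebraic curves transversal to $\{t=0\}$. Over each of them the total space is smooth near $t=0$, and it has a smooth equivariant projective completion. So Theorem~\ref{thm:Y} applies. By the maximum principle on these transversal discs, it suffices to prove $U=-\kappa\log|t|^2+O(1)$ on each of them.

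\emph{(Case $b\neq0$)} The terms $Q_C$ and $I$ are bounded. Only the vertical fixed point $x$ contributes to $\alpha$, and
\[
\sum_k\alpha(\sigma^k)=\sum_k|1-\zeta^{bk}|^{-2}(1-\zeta^k)^{-1}=\kappa
\]
by \eqref{eq:sum}.

\emph{(Case $b=0$)} The ideal $(x_1,x_2,x_3^{p-1})$ is resolved by blowing up $x$ and then successive points on the $x_3$-axis. The fixed surface $\{x_3=0\}$ is blown up only once, and it meets $\mathcal E$ in the exceptional line $L$. Since $\int_Le=-1$ and $(\Td(e)^{-1}-1)/e=-\frac12+\frac e6+\cdots$, we get
\[
\sum_k\alpha(\sigma^k)=\frac16\sum_k\frac1{1-\zeta^k}=\frac{p-1}{12},
\qquad Q_C=-\frac16\log|t|^2+O(1).
\]

On the blown-up surface, $c_1(TC)$ extends to a smooth closed form of degree $-1$ on $L$. Up to a smooth function, $\log|\xi|^2$ equals $-\log|dt|^2$, and hence equals $-\log\|s_L\|^2$, where $s_L$ is a section defining $L$. For a smooth closed $(1,1)$-form $\varphi$, the fibre integral of $\log\|s_L\|^2\varphi$ is $(\int_L\varphi)\log|t|^2+O(1)$ by \cite[Sect.~4]{Y07}. Therefore $I=\log|t|^2+O(1)$.

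The coefficient of $\log|t|^2$ in $U$ is thus $-\frac{p-1}{12}-\frac\beta6+\kappa=-\kappa$.
\end{proof}

\begin{lemma}\label{lem:growth}
For any algebraic family of pairs over a curve, $\log\tau=O(\log|t|)$ at a puncture $t=0$.
\end{lemma}

\begin{proof}
After a base change, the monodromy preserves each fixed curve. Choose a smooth equivariant projective model. By Theorem~\ref{thm:Y} and \cite[Th.~0.4]{Y26}, the functions $Q_X$, $Q_C$, $\log\|\xi\|$ and $\log\|\omega\|$ are $O(\log|t|)$.

Near $X_0$, the forms $dt$ and $\xi\wedge dt$ vanish only on $X_0$. By the Nullstellensatz, $\log|\xi|^2=O(\log|t|)$ uniformly on the fibres. The total variation of $c_1(C,\gamma)$ is bounded, because this form extends smoothly to a projective modification of the fixed surfaces. So $I=O(\log|t|)$, and \eqref{eq:Utau} gives the result.
\end{proof}

\section{The locus of vanishing theta constants}\label{s:theta}

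Types with $g\ge3$ occur only for $p=3$. By \cite[Sect.~4]{AS}, the general fixed curve is a smooth plane quartic for the type $(3,9,3)$, and a general curve of genus $4$ for the type $(3,10,4)$. For these two types $\nu=36$ and $136$, and we put $\nu'=2^{2g-2}$. For all other types with $g\geq 3$, the curve is hyperelliptic \cite[Cor.~4.3]{AS}.

The nonzero even theta constants of a hyperelliptic curve correspond to the partitions of its $2g+2$ branch points into two equal halves \cite[Ch.~IIIa]{Mu}. So, apart from the two types above, $\nu=\binom{2g+1}g$, and we put
\begin{equation}\label{eq:nu}
\nu'=\binom{2g}{g-1}=\frac{g\,\nu}{2g+1}.
\end{equation}

Write $\Xi$ for the pullback of $\Xi_{g,\nu}$ to $\B$, expressed in the local frame $\omega^{\otimes4\nu}$. It is the product of the eighth powers of those theta constants that do not vanish identically. For the type $(3,10,4)$, let $\mathcal H$ be the reduced union of the $H_v$ with $v\in\Lambda^\vee$ and $v^2=-4/3$. It has no component in common with $\D$, since $2$ is not a norm from $K$.

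\begin{proposition}\label{prop:theta}
The function $\Xi$ is holomorphic at general points of $\D$. Its order of vanishing on $\B$ is at least
\begin{itemize}
\item[(1)] $p\nu'$ along $\D^-$;
\item[(2)] $48$ and $480$ along $\D^+$ for the types $(3,9,3)$ and $(3,10,4)$ respectively;
\item[(3)] $32$ along $\mathcal H$ for the type $(3,10,4)$.
\end{itemize}
\end{proposition}

\begin{proof}
Holomorphy follows from Corollary~\ref{cor:deg}. Recall that $t$ vanishes to order $p$ on $\B$.

(1) Take the vanishing cycle as the first $A$-cycle. Then $\varOmega_{11}-\frac{\log t}{2\pi i}$ and the other entries of $\varOmega$ are holomorphic. Hence $\theta_{a,b}^8=O(t)$ when $a_1=\frac12$. These characteristics are exactly the ones fixed by the monodromy, and $2^{2g-2}$ of them are even. This settles the case $g\le2$ and the two non-hyperelliptic types.

In the hyperelliptic case, two branch points collide and the monodromy transposes them. A partition is fixed exactly when they lie in the same half, and there are $\binom{2g}{g-1}$ such partitions.

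(2) By Corollary~\ref{cor:deg}, the curves form a smooth family over $S$ with hyperelliptic fibres over $t=0$. There $1$, respectively $10$, even theta constants vanish. On a family of smooth curves, every even theta constant is locally a square \cite[Th.~1]{Ts}. So each vanishing one contributes at least $2\cdot8\cdot3=48$.

(3) The relation of $\mathcal H$ to vanishing theta constants is due to Kond\=o \cite{Ko}. We give the argument to obtain the order. Here $M\cong{\mathbb U}(3)$ has an isotropic basis $e_1,e_2$ with $[C]=e_1+e_2$. Take a very general point of $H_v$. Comparing the discriminant forms of $M$ and $\Lambda$ shows that $d=v\pm(e_1-e_2)/3$ lies in ${\mathbb L}_{K3}$ for one choice of sign. The classes $d,\sigma d,\sigma^2d$ are mutually orthogonal roots, and they span $[C]^\perp$ in ${\rm Pic}(X)\otimes\Q$. Up to sign, they are therefore three disjoint $(-2)$-curves that miss $C$.

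Their sum is $\pm(e_1-e_2)$, so $e_1|_C\cong e_2|_C$ is a theta characteristic. We have $h^0(X,e_1)\ge2$ and $h^0(X,e_1-C)=0$, so $h^0(e_1|_C)=2$ by Clifford's theorem. Thus an even theta constant vanishes on $H_v$.

The product of the reflections in the three roots acts on $\B$ as the reflection of order $2$ in $H_v$. Contract the three curves and apply \cite{BW} as in Lemma~\ref{lem:deg}. The smooth family of fixed curves then descends to the local quotient of $\B$ by this reflection. The theta constant is a square on the quotient, so its eighth power has order at least $32$ on $\B$.
\end{proof}

\section{Borcherds products for $p$-elementary lattices}\label{s:bor}

Let $F=\sum c_\mu(n)q^n{\bf e}_\mu$ be a weakly holomorphic modular form of type $\rho_\Lambda$ and weight $k=2-(p-1)m/2$. Assume that $F$ is $O(\Lambda)$-invariant and that $c_\mu(n)\in\Z$ for $n\le0$. By \cite[Th.~13.3]{B98}, $\Psi_\Lambda(\cdot,F)$ is a meromorphic automorphic form of weight $c_0(0)/2$ with $\Gamma$-invariant Petersson norm. Its restriction to $\B$ has the divisor
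\begin{equation}\label{eq:div}
\frac12\sum_{v\in\Lambda^\vee,\ v^2<0}c_v(v^2/2)\,H_v .
\end{equation}
We extend weights and divisors linearly to rational multiples of $F$. In this section $m\ge2$.

\begin{proposition}\label{prop:bor}
Let $3\le p\le11$ and $m\le m_p$. Then $\Psi_\Lambda(\cdot,F_\Lambda)$ has weight $\beta(p^g+1)w$, and its divisor on $\B$ is
\[
\beta\,\{\D^-+(p^g+1)\D^+\}.
\]
\end{proposition}

\begin{proof}
The form $\phi_\Lambda$ has weight $k$ and character $(\frac\cdot p)^m$ on $\Gamma_0(p)$. This is the character by which $\Gamma_0(p)$ acts on ${\bf e}_0$. So $F_\Lambda$ is well defined and $O(\Lambda)$-invariant.

Put $x=q^{1/p}$ and
\[
\psi_\Lambda(z)=p^{1-m/2}(z/i)^{-k}\phi_\Lambda(-1/z)=\sum_jb_jx^j .
\]
Use the coset representatives $1$ and $ST^j$ for $0\le j<p$, together with $\rho_\Lambda(S^{-1}){\bf e}_0=i^k|A_\Lambda|^{-1/2}\sum_\mu{\bf e}_\mu$. Since $|A_\Lambda|=p^{m-2g}$, we get
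\begin{equation}\label{eq:F}
F_\Lambda=\phi_\Lambda\,{\bf e}_0+p^g\sum_{\mu\in A_\Lambda}\ \sum_{j/p\,\equiv\,\mu^2/2\ ({\rm mod}\ 1)}b_j\,q^{j/p}\,{\bf e}_\mu .
\end{equation}

Let $1+\varepsilon$ be the theta series of $A_{p-1}^\vee$. By Poisson summation, $\psi_\Lambda=\psi_p\,(1+\varepsilon)^{m_p-m}$, where $\psi_p$ is the transform of $h_p$. Let a tilde denote the substitution $z\mapsto z/p$. The standard transformation laws give
\[
\psi_3=\eta^{-6}\tilde\eta^{-6},\qquad
\psi_5=\tfrac15\tilde E\,\eta^{-14}\tilde\eta^{-2},\qquad
\psi_7=\tfrac17\tilde\vartheta_7^2\,\eta^{-17}\tilde\eta^{-1},
\]
\[
\psi_{11}=\frac1{61\Delta}\Bigl\{\frac{\tilde E_4-E_4}{240}-\tilde f\tilde\vartheta_{11}^2-7\tilde f^2\Bigr\}.
\]
Modulo positive powers of $x$, these series are
\[
\begin{aligned}
\psi_3&\equiv x^{-1}+6,\\
\psi_5&\equiv\tfrac15(x^{-3}+8x^{-2}+35x^{-1})+20,\\
\psi_7&\equiv\tfrac17(x^{-5}+5x^{-4}+18x^{-3}+39x^{-2}+85x^{-1})+21,\\
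\psi_{11}&\equiv x^{-8}+x^{-7}+x^{-6}+5x^{-5}+6x^{-4}+11x^{-3}+11x^{-2}+17x^{-1}+22 .
\end{aligned}
\]
In particular, $\psi_p$ has a pole of order $N_p$. The other expansions we need are
\[
\begin{array}{c|c|c}
p&h_p&\varepsilon\\ \hline
3&q^{-1}+6+O(q)&6x+O(x^3)\\
5&q^{-1}+20+O(q)&10x^2+20x^3+O(x^5)\\
7&q^{-1}+21+O(q)&14x^3+42x^5+O(x^6)\\
11&q^{-1}+22+O(q)&22x^5+O(x^9)
\end{array}
\]

Write $\CT$ for the constant term. In all four cases we read off
\[
\CT(h_p)=\CT(\psi_p)=2\beta\,(p/\kappa-m_p),\qquad \CT(\psi_p\,\varepsilon)=2\beta .
\]
Now $\theta_A=1+2\beta q+\cdots$, while $\varepsilon^2=O(x^{p-1})$ and $N_p<p-1$. It follows that
\begin{equation}\label{eq:CT}
\CT(\phi_\Lambda)=\CT(\psi_\Lambda)=2\beta w,\qquad\CT(\psi_\Lambda\,\varepsilon)=2\beta .
\end{equation}
The weight follows from \eqref{eq:F} and \eqref{eq:CT}.

We turn to the divisor. The term $q^{-1}{\bf e}_0$ contributes $\beta\D$ to \eqref{eq:div}, since each $R_d$ has $2\beta$ roots. The other polar terms of \eqref{eq:F} have exponent at least $-N_p/p$. By Lemma~\ref{lem:short}, they contribute only along $\D^+$. On a component $H_d$ of $\D^+$, the relevant vectors run through $R_d^\vee\setminus\{0\}$ by Lemma~\ref{lem:root}. Their contribution is $\frac12p^g\CT(\psi_\Lambda\varepsilon)=p^g\beta$.
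\end{proof}

The next lemma is known \cite{Al,CJL}.

\begin{lemma}\label{lem:exc}
For the type $(3,10,5)$, the lift of $E_4/\Delta$ has weight $132$ and divisor $3\D$ on $\B$. For the type $(3,10,4)$, the lift of $\Theta/\Delta$ has weight $51$ and divisor $3\D^-+84\D^++9\mathcal H$.
\end{lemma}

\begin{proof}
In the first case, $\Lambda$ is unimodular and $E_4/\Delta=q^{-1}+264+\cdots$.

In the second case, $\Lambda$ has the discriminant form of the positive-definite lattice $E_6\oplus A_2$. The isometry group $\{\pm1\}^2$ of this form preserves $\Theta$. The ${\bf e}_0$-component of $\Theta/\Delta$ is $q^{-1}+102+\cdots$. The only other polar terms are $27q^{-1/3}$ and $3q^{-2/3}$, each occurring on both classes of the appropriate norm. A component of $\D^+$ is defined by six vectors of $\Lambda^\vee$ of square $-2/3$, and a component of $\mathcal H$ by six of square $-4/3$. Now apply \eqref{eq:div}.
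\end{proof}

\section{The structure of $\tau$: the smooth case}\label{s:smooth}

\begin{theorem}\label{thm:smooth}
Theorem~\ref{thm:main} holds when $p$ is odd and $X$ is smooth.
\end{theorem}

\begin{proof}
We may assume $m\ge2$. Write $\Psi=\Psi_\Lambda(\cdot,G_\Lambda)$. We must show that the $\Gamma$-invariant function
\[
u=2\nu\log\tau+\log\|\Psi\|+\beta\log\|\Xi\|
\]
is constant.

\emph{(Step 1)} We claim that $\Psi$ has weight $\nu sw$ and that
\begin{equation}\label{eq:ineq}
{\rm div}\,\Psi+\beta\,{\rm div}\,\Xi\ \ge\ \nu s\,\D .
\end{equation}

In case (2), we have $G_\Lambda=\frac{\nu s}{\beta(p^g+1)}F_\Lambda$. By Proposition~\ref{prop:bor}, the weight is $\nu sw$ and
\[
{\rm div}\,\Psi=\frac{\nu s}{p^g+1}\D^-+\nu s\,\D^+ .
\]
If $g=0$, then $\D^-=0$ and we are done. Otherwise, by Proposition~\ref{prop:theta} (1), it suffices to check that $\beta p\nu'=\nu s\,p^g/(p^g+1)$. By \eqref{eq:nu}, this reads
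\[
\frac g{2g+1}=\frac{(p+1)p^{g-1}}{3(p^g+1)} .
\]
This identity holds for $g=1$ and every $p$, and for $g=2,3$ when $p=3$. By the table in Section~\ref{s:lat}, no other case occurs with $m\le m_p$.

Five types remain. The first three in the following table have $w=0$, and the last two have $w=-1$. Each entry in the last three columns is $\ord\Psi$ plus the lower bound for $\beta\ord\Xi$. These come from Lemma~\ref{lem:exc} and Proposition~\ref{prop:theta}.
\[
\begin{array}{c|c|c|ccc}
(p,m,g)&\nu s&{\rm wt}\,\Psi&\D^-&\D^+&\mathcal H\\ \hline
(3,9,3)&144&0&0+144&0+144&\\
(3,9,4)&504&0&0+504&&\\
(5,5,2)&200&0&0+200&&\\
(3,10,5)&1848&-1848&-42+1890&&\\
(3,10,4)&544&-544&-32+576&-896+1440&-96+96
\end{array}
\]
In the three middle rows $\D^+=0$, by Lemma~\ref{lem:deg} (3) and the table in Section~\ref{s:lat}. This proves the claim.

\emph{(Step 2)} By Step 1 and \eqref{eq:Utau}, the $L^2$-norms cancel in $u$. In the local frames $\xi$ and $\omega$, we have
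\[
u=2\nu U+\log|\Psi|+\beta\log|\Xi|+{\rm const}.
\]
The frame $\xi$ of Proposition~\ref{prop:sing} lifts to a nowhere vanishing $2$-form on the simultaneous resolution. So it is a frame of the tautological bundle on $\B$, and the formula is also valid near general points of $\D$.

By Propositions~\ref{prop:curv} and \ref{prop:sing}, $2\nu U$ is pluriharmonic on $\B^0$. Near a general point of $\D$, it equals $-\nu s\log|t^{1/p}|$ plus a pluriharmonic function. By \eqref{eq:ineq}, $u$ is plurisubharmonic outside an analytic set of codimension $2$. It therefore extends to a plurisubharmonic function on $\B$.

\emph{(Step 3)} If $p\ge5$, then $\B/\Gamma$ is compact, so $u$ is constant. If $p=3$ and $m\ge3$, the Baily--Borel compactification is projective of dimension at least $2$ and adds finitely many points. Any two points of $\B/\Gamma$ then lie on an irreducible complete curve in $\B/\Gamma$, so $u$ is again constant.

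The types $(3,2,1)$ and $(3,2,0)$ are left. Here $\Xi_{g,\nu}$ is a multiple of $\Delta$ or is $1$. By Corollary~\ref{cor:deg}, equality holds in \eqref{eq:ineq}, so $u$ is harmonic. By \cite[Prop.~4.2]{AS}, the general pairs of these types are given by
\[
y^2=x^3+z^5(z^2+az+1),\qquad y^2=x^3+z^4(z-1)^2(z-a),
\]
with $\sigma(x,y,z)=(\zeta x,y,z)$. For every $a\in\C$, these Weierstrass models have only rational double points. We thus get a holomorphic map $\C\to\B/\Gamma$ with dense image, and $u$ pulls back to a harmonic function on $\C$.

Since $\Psi$ and $\Xi$ are meromorphic at the cusps, Lemma~\ref{lem:growth} gives $u=O(\log|a|)$ at infinity. By Liouville's theorem, $u$ is constant.
\end{proof}

\section{The structure of $\tau$: the singular case}\label{s:sing}

Now $p$ is any prime. Let $(X,\sigma)$ and $(X',\sigma')$ be two pairs whose fixed singular points correspond bijectively, with equivariantly isomorphic germs. Let $\gamma$ and $\gamma'$ be any invariant Ricci-flat forms of volume $1$ on them. Everything constructed below for $X$ is also constructed for $X'$, and is then marked with a prime.

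Normalize $\|\xi\|=\|\omega\|=1$. Define $U(X,\cdot)$ for orbifold K\"ahler forms by \eqref{eq:U}, omitting the singular points from $I$. Then $U(X,\gamma)$ is the logarithm of $\tau(X,\sigma)$ computed with $\gamma$. By Proposition~\ref{prop:curv}, $U(\widetilde X,\cdot)=\log\tau(\widetilde X,\sigma)$ for every invariant K\"ahler form on $\widetilde X$.

\subsection{Flattening and gluing}
At each singular point $x$, choose a uniformizing chart with coordinates $y=(y_1,y_2)$ in which the local group $\Gamma_x$ acts linearly. If $x$ is fixed, we require that the lifts of $\sigma$ act linearly too. We may assume that $\gamma=i\partial\bar\partial(|y|^2+\varphi)$, where $\varphi=O(|y|^3)$ is invariant. At the points that are not fixed, all choices are made compatibly along $\sigma$-orbits.

Let $\chi$ be a cut-off function that is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. For small $\delta>0$, replacing $\varphi$ by $\chi(|y|/\delta)\varphi$ gives an invariant K\"ahler form $\gamma_\delta$ that is flat on $|y|<\delta$. At corresponding fixed points of $X$ and $X'$, we identify these flat balls by equivariant holomorphic isometries.

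\begin{lemma}\label{lem:flat}
$U(X,\gamma_\delta)\to U(X,\gamma)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
The volumes and $L^2$-norms in \eqref{eq:U} do not change. For the quotient orbifold $X/\sigma$, we have
\begin{equation}\label{eq:quot}
\sum_{k=1}^{p-1}\log\tau_{\Z_p}(X,\cdot)(\sigma^k)=p\log\tau(X/\sigma,\cdot)-\log\tau(X,\cdot).
\end{equation}
By the orbifold anomaly formula \cite{Ma05}, the changes of the logarithms of the torsions of $X/\sigma$, $X$ and $C$ are integrals of Bott--Chern forms over the twisted and untwisted sectors.

Along the segment from $\gamma$ to $\gamma_\delta$, the metric varies by $O(\delta)$, and only on $|y|\le2\delta$. Its curvature is $O(\delta^{-1})$. So a sector of complex dimension $j$ contributes $O(\delta\cdot\delta^{-j}\cdot\delta^{2j})$. The same estimate shows that $I\to0$.
\end{proof}

On the minimal resolution of $\C^2/\Gamma_x$, fix a K\"ahler form that equals $i\partial\bar\partial|y|^2$ on $|y|\ge1$ and is invariant if $x$ is fixed. To construct one, start from a K\"ahler form with a potential off the exceptional set. On $\frac12\le|y|\le1$, take a regularized maximum of this potential and $N(|y|^2-\frac12)$ with $N\gg0$. Then divide by $N$ and average. We use the same model at corresponding points of $X$ and $X'$.

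Fix $\delta$. For $\epsilon\ll\delta$, replace each ball $|y|<\epsilon$ in $(X,\gamma_\delta)$ by the model rescaled by $\epsilon$. This gives an invariant K\"ahler form $\gamma_{\delta,\epsilon}$ on $\widetilde X$.

\subsection{Comparison with the resolution}

\begin{proposition}\label{prop:glue}
As $\epsilon\to0$,
\[
U(\widetilde X,\gamma_{\delta,\epsilon})-U(X,\gamma_\delta)-U(\widetilde X',\gamma'_{\delta,\epsilon})+U(X',\gamma'_\delta)\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
\emph{(Step 1)} The exceptional fixed curves of $\widetilde X$ and $\widetilde X'$ are isometric, so their volumes and torsions cancel. The volumes of $\widetilde X$ and of the other fixed curves converge to those of $X$ and of the components of $C$.

Outside the $\epsilon$-balls, the integrands of $I$ for $\gamma_{\delta,\epsilon}$ and $\gamma_\delta$ agree. Inside, $\gamma_\delta$ contributes nothing. Since $|\xi|=1$ at $x$, the function $|\xi|^2$ on the rescaled model converges uniformly to a positive function determined by the model. So the contributions of $\gamma_{\delta,\epsilon}$ and $\gamma'_{\delta,\epsilon}$ have the same limit. It remains to treat the torsions.

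\emph{(Step 2)} We have $\log\tau_{\Z_p}(X)(\sigma^k)=\zeta_{0,0}'(\sigma^k)(0)-\zeta'_{0,2}(\sigma^k)(0)$ and $\log\tau(C)=\zeta_{0,0}'(0)$. Thus three operators occur: $\square_{0,0}$ and $\square_{0,2}$ on $Z=X$, and $\square_{0,0}$ on $Z=C$. Let $P$ be one of them. Let $P_\epsilon$ be its counterpart on $Z_\epsilon$, which is $\widetilde X$ or the strict transform of $C$. Put $\iota=\sigma^k$ on surfaces and $\iota=1$ on curves, and set
\[
R_\epsilon(T)=\Tr(\iota e^{-TP_\epsilon})-\Tr(\iota e^{-TP})-\Tr(\iota e^{-TP'_\epsilon})+\Tr(\iota e^{-TP'}).
\]
The kernels cancel in this expression. So it suffices to prove
\begin{equation}\label{eq:R}
\int_0^\infty R_\epsilon(T)\,\frac{dT}T\longrightarrow0 .
\end{equation}

\emph{(Step 3)} Write $(0,2)$-forms as $v\bar\xi$. Then each operator is associated with the quadratic form $\int|\partial v|^2\varrho$ on $L^2(\varrho)$, where $\varrho=1$ or $|\xi|^2$. The weight $\varrho$ is bounded above and below uniformly in $\epsilon$, and $\int|\partial v|^2=\frac12\int|dv|^2$. So this form is uniformly comparable to the Dirichlet form.

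The inserted pieces are rescalings of fixed compact manifolds with boundary, of real dimension $4$ or $2$. Hence the Sobolev--Poincar\'e inequality with exponent $4$ holds on them with a constant independent of $\epsilon$. The extension of functions from the annuli $\epsilon<|y|<2\epsilon$ to the flat balls is likewise uniformly bounded in $H^1$. Together with the Sobolev inequality on $Z$, this gives
\[
\|v\|_{L^4(Z_\epsilon)}\le c_0\|v\|_{H^1(Z_\epsilon)}
\]
with $c_0$ independent of $\epsilon$. The scalar heat kernel is therefore uniformly $O(T^{-2})$ for $T\le1$ \cite[Sect.~2.4]{Da}. By the min--max principle,
\begin{equation}\label{eq:weyl}
\#\{\text{eigenvalues of }P_\epsilon\text{ that are at most }\mu\}=O((1+\mu)^2)\quad\text{uniformly in }\epsilon .
\end{equation}

On each eigenspace of $\iota$, the $j$-th eigenvalue of $P_\epsilon$ converges to that of $P$. For the upper bound, use test functions supported away from the singular points. These are dense in $H^1(Z)$, since points have capacity zero. For the lower bound, take normalized eigenfunctions with bounded eigenvalues. A subsequence converges away from the singular points, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The $L^4$-bound prevents any loss of $L^2$-mass, and the energy is lower semicontinuous.

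With \eqref{eq:weyl}, it follows that $R_\epsilon(T)\to0$ for every $T>0$. It also follows that $R_\epsilon(T)$ decays exponentially for $T\geq1$, uniformly in $\epsilon$.

\emph{(Step 4)} Fix $0<r\ll\delta$ and let $\epsilon<r$. For $T\le1$, cutting off the Fourier transform gives a decomposition into even functions
\[
e^{-T\lambda^2}=a_T(\lambda)+b_T(\lambda),\qquad{\rm supp}\,\widehat a_T\subset[-r,r],\qquad b_T(\lambda)=O\bigl(T(1+\lambda^2)^{-3}\bigr).
\]
By finite propagation speed, the trace density of $\iota\,a_T(\sqrt{P_\epsilon})$ at a point depends only on the K\"ahler structure and the action within distance $O(r)$ of that point. It vanishes unless $\iota$ moves the point by $O(r)$. The same holds for the other three operators.

Outside the balls $|y|<\delta/2$, the densities for $P_\epsilon$ and $P$ agree, and so do those for $P'_\epsilon$ and $P'$. In the balls around fixed singular points, the densities for $P_\epsilon$ and $P'_\epsilon$ agree, and so do those for $P$ and $P'$. In the remaining balls, all the densities vanish.

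So $a_T$ contributes nothing to $R_\epsilon(T)$. By \eqref{eq:weyl}, the contribution of $b_T$ is $O(T)$ uniformly in $\epsilon$. Dominated convergence now proves \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
The expression in Proposition~\ref{prop:glue} is independent of $\epsilon$, so it is zero. Letting $\delta\to0$ and using Lemma~\ref{lem:flat}, we get
\[
U(X,\gamma)-\log\tau(\widetilde X,\sigma)=U(X',\gamma')-\log\tau(\widetilde X',\sigma').
\]
The case $(X',\sigma')=(X,\sigma)$ gives the first assertion, and the general case gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:res} reduces the statement to smooth pairs. For these it is \cite[Th.~0.1]{MY} if $p=2$, and Theorem~\ref{thm:smooth} if $p$ is odd.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
Let $(X,\sigma)$ be the canonical cover. It has no fixed curves, so all fixed curves of $\widetilde X$ are exceptional. Since $Y$ is rational, the action on $\widetilde X$ is not free. Hence $g=0$ and $\nu=1$.

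For a Ricci-flat form, multiplication by $\bar\xi$ makes $\square_{0,0}$ and $\square_{0,2}$ isospectral, so $\tau(X,\gamma)=1$. By \eqref{eq:quot}, $\tau(X,\sigma)=\tau(Y,\gamma)^p$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
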